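\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\vphi}{\varphi}
\newcommand{\hphi}{\widehat\varphi}
\newcommand{\tphi}{\widetilde\varphi}
\newcommand{\tX}{\widetilde X}
\newcommand{\tW}{\widetilde W}
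\newcommand{\bO}{\overline\Omega}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Mean}{\operatorname{\mathsf M}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\mov}{\operatorname{mov}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Prob}{\operatorname{Prob}}

\title{A Dynamical B\'ezout Theorem and Likely Intersections in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be a polarized endomorphism of a smooth complex projective variety. Let $V$ be a subvariety with Zariski dense orbit, and let $W$ be a subvariety of complementary dimension which meets the exceptional subvarieties of $\varphi$ properly. We prove that, outside a set of times of Banach density zero, the intersection number $\varphi^n_*[V]\cdot[W]$ is carried to leading order by isolated intersection points which avoid any given proper closed subsets of $V$ and $W$.

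For every endomorphism of $\mathbb P^k$ of degree at least two, it follows that
$$\bigcup_{n\geq 1}\left(\varphi^n(V)\cap W\right)$$
is Zariski dense in $W$ whenever $V$ and $W$ satisfy these two conditions and $\dim V+\dim W\geq k$. This answers a question of Saleh and Yap for such maps, in every dimension and codimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}
Let $X$ be a smooth complex projective variety of dimension $k$, and let $\vphi:X\to X$ be a \emph{polarized} endomorphism, so that $\vphi^*L\cong L^{\otimes d}$ for a very ample line bundle $L$ and an integer $d\geq2$. Subvarieties will always be closed and irreducible. If $V$ and $W$ are subvarieties with $\dim V+\dim W\geq k$, then each intersection $\vphi^n(V)\cap W$ is a likely one. Saleh and Yap \cite[Questions 1.9 and 1.10]{SY} asked when these intersections are Zariski dense in $W$, as $n$ runs through $\N$ or through an infinite subset of $\N$. They gave an answer for curves in $\bP^1\times\bP^1$ when $\vphi$ is a pair of polynomials. In this paper we allow any polarized endomorphism, and subvarieties of any dimension.

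We call a subvariety $E\subsetneq X$ \emph{exceptional} if $\vphi^{-r}(E)=E$ for some $r\geq1$. There are finitely many of these \cite[Corollary 3.8]{MZ}. A subvariety $W$ is \emph{admissible} if it meets each of them properly:
\[
\dim(W\cap E)\leq\dim E-\codim W\qquad\text{for every exceptional }E,
\]
where $\dim\emptyset=-\infty$. In particular, every $W$ is admissible if $\vphi$ has no exceptional subvariety. We say that $V$ has \emph{dense orbit} if $\bigcup_n\vphi^n(V)$ is Zariski dense in $X$.

\begin{theorem}\label{thm:density}
Let $\vphi$ be an endomorphism of $\bP^k$ of degree $d\geq2$ over $\C$. Let $V$ be a subvariety with dense orbit and $W$ an admissible subvariety, with $\dim V+\dim W\geq k$. Then for $S=\N$, and more generally for every $S\subseteq\N$ of positive upper Banach density, the set
\[
\bigcup_{n\in S}\left(\vphi^n(V)\cap W\right)
\]
is Zariski dense in $W$.
\end{theorem}

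No genericity is required of $\vphi$. The varieties $V$ and $W$ may contain periodic subvarieties, and $W$ may lie in the postcritical set.

We deduce Theorem \ref{thm:density} from an asymptotic count. Suppose that $\dim V=\codim W=p$, and let $B\subsetneq V$ and $Z\subsetneq W$ be closed subsets containing the singular loci. Let $N_n(B,Z)$ be the number of isolated points $x$ of $V\cap\vphi^{-n}(W)$ with $x\notin B$ and $\vphi^n(x)\notin Z$, counted with intersection multiplicity.

\begin{theorem}[Dynamical B\'ezout theorem]\label{thm:bezout}
Let $\vphi$ be a polarized endomorphism of a smooth complex projective variety $X$. Let $V$ be a subvariety of dimension $p$ with dense orbit and $W$ an admissible subvariety of codimension $p$, where $0<p<k$. For all $B,Z$ as above and every $\epsilon>0$, we have
\[
\bigl|\,N_n(B,Z)-\vphi^n_*[V]\cdot[W]\,\bigr|\leq\epsilon\, d^{pn}
\]
for all $n$ outside a set of Banach density zero. If $W$ is not contained in the set of critical values of any iterate of $\vphi$, then the same holds when only transverse intersection points are counted.
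\end{theorem}

On $\bP^k$ the intersection number equals $d^{pn}\deg V\deg W$. Thus components of excess dimension, together with all the points lying in $B$ or over $Z$, account for a vanishing proportion of the B\'ezout number. On other varieties the intersection number may be small, and a numerical hypothesis is needed for density.

\begin{corollary}\label{cor:general}
Let $(X,\vphi)$ be as in Theorem \ref{thm:bezout}. Let $V$ have dimension $p$ and dense orbit, let $W$ be admissible, and suppose that $q=\dim V+\dim W-k\geq0$. If
\[
\liminf_{n\to\infty}\ d^{-pn}\,\vphi^n_*[V]\cdot[W]\cdot L^{q}>0,
\]
then the conclusion of Theorem \ref{thm:density} holds.
\end{corollary}

For a product of rational maps of the same degree on $(\bP^1)^k$, the numerical hypothesis reads $[V]\cdot[W]\cdot L^q>0$. Neither it nor admissibility can be omitted.

\begin{example}
Let $\vphi=[x^2:y^2:z^2]$, $V=\{y=2x\}$ and $W=\{y=3x\}$. The orbit of $V$ is dense, but every $\vphi^n(V)$ meets $W$ only in the exceptional point $[0:0:1]$.
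\end{example}

\begin{example}
Let $f$ be a rational map of degree $d\geq 2$ without exceptional points, let $a\in\bP^1$ have infinite orbit, and let $b$ lie outside this orbit. For $\vphi=(f,f)$, the curve $V=\{a\}\times\bP^1$ has dense orbit and $W=\{b\}\times\bP^1$ is admissible. All the intersections $\vphi^n(V)\cap W$ are empty.
\end{example}

\begin{remark}
We prove nothing about sets $S$ of Banach density zero. When $V$ is a point and $W=\bP^k$, the conclusion of Theorem \ref{thm:density} for every infinite $S$ is the dynamical Mordell--Lang conjecture for the orbit of that point. In its own setting, \cite[Theorem 1.7]{SY} does allow every infinite $S$, as well as unequal degrees and some non-admissible curves, so it is not a special case of our results.
\end{remark}

\subsection{Likely Intersections, Integral Points and Equidistribution}
Density of likely intersections has mostly been studied in the presence of a group; see \cite{ES} for Shimura varieties. Baldi and Urbanik \cite{BU} proved that on a simple abelian variety the intersections $[n]V\cap W$ are even dense in the analytic topology. Their proof uses the tangent bundle, and so does ours.

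For a general endomorphism, the model is Silverman's theorem on integral points in orbits on $\bP^1$ \cite{Sil}. Its extensions to higher dimension concern the orbit of a point and its proximity to a divisor, which corresponds to $p=1$ here. Matsuzawa obtained such results under Vojta's conjecture \cite{Mat23}. He also proved unconditional bounds for zero-dimensional targets \cite{Mat24}, and for greatest common divisors under an inequality between arithmetic and dynamical degrees \cite{Mat25}. Huang and Xie \cite{HX} treat runs of consecutive integral points in orbits on $\bP^2$.

Admissibility is the hypothesis of the conjecture of Dinh and Sibony \cite[Conjecture 1.4]{DS08} that on $\bP^k$ the currents $d^{-pn}\vphi^{n*}[W]$ converge to a multiple of a power of the Green current. A proof of that conjecture appears in the recent preprint \cite{Eq}, and equidistribution for almost every linear $W$ goes back to \cite{RS}. We do not use these results. Convergence of currents does not control the intersection with one given $V$, and it does not prevent that intersection from being concentrated over $Z$ with high multiplicities. Local multiplicities are themselves hard to bound: for germs they can grow arbitrarily fast \cite{GigA}.

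Our proof records the intersections of $\vphi^n(V)$ with $W$ as weighted valuations and averages over $n$. The limiting valuations could fail to come from general intersection points in three ways.
\begin{enumerate}
\item They could be centered on a proper subvariety of $W$. We construct sections on $X$ which vanish along many preimages of this subvariety, and show that they would impose too many conditions on $V$. The argument is in the spirit of Mumford's gap principle and of \cite{Mat25}. Near exceptional subvarieties it relies on the pluripotential theory of Boucksom and Jonsson \cite{BJ}.
\item They could record tangencies between $\vphi^n(V)$ and $W$ which are not forced by an invariant family of tangent planes. The same argument excludes this, after lifting $V$ to a bundle of tangent planes.
\item The tangency could be forced, as happens for leaves of an invariant foliation or web. The relevant intersection number then vanishes by an argument modeled on that of Bott \cite{Bott}. To control singularities we use the trace map on differential forms, as in \cite{Dru,KT}.
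\end{enumerate}

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:measures} studies invariant measures on the space of valuations of $X$. In Section \ref{sec:valuations} we attach such measures to the intersections and prove the counting lemma on which the paper rests. The three possibilities above are ruled out in Sections \ref{sec:excess}, \ref{sec:tangent} and \ref{sec:bott}. The main results are deduced in Section \ref{sec:proof}.

\section{Preliminaries on Means and Valuations}\label{sec:prelim}

We write line bundles additively. The map $\vphi$ is finite and flat of degree $d^k$. We let $J_m$ be the Jacobian of $\vphi^m$ and put $\Crit=\{J_1=0\}$. Images and preimages of exceptional subvarieties are exceptional, so the components of the preimage of an admissible subvariety are admissible. The generic point of a subvariety $Z$ is denoted by $\eta_Z$.

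We replace $V$ by a resolution. Thus from now on $V$ is smooth and projective of dimension $p$, with $0<p<k$, and $\gamma_0:V\to X$ is generically finite onto a subvariety with dense orbit. We put $\gamma_n=\vphi^n\circ\gamma_0$ and $H=\gamma_0^*L$. Then $H$ is big and base point free, and $\gamma_n^*L=d^nH$.

\subsection{Invariant means}
An invariant mean is a positive, shift-invariant linear form on bounded sequences which takes the value $1$ on the constant sequence $1$. A subset of $\N$ has Banach density zero if and only if every invariant mean vanishes on its indicator function. We fix an arbitrary invariant mean $\Mean$. \emph{Almost all} $n$ means all $n$ outside a set of Banach density zero, and we write $a_n\approx b_n$ if $\Mean(d^{-pn}|a_n-b_n|)=0$.

\begin{fact}[{\cite{BGT}}]\label{fact:wdml}
For a continuous self-map of a Noetherian space, the set of times at which an orbit visits a given closed set is a finite union of arithmetic progressions together with a set of Banach density zero.
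\end{fact}

Since $X$ is irreducible, the orbit of $\gamma_0(V)$ is dense along every infinite arithmetic progression. So a proper closed subset of $X$ fails to contain $\gamma_n(V)$ for almost all $n$.

\subsection{Valuations}
For a projective variety $Y$, let $Y^\an$ be its Berkovich space over $\C$ with the trivial absolute value; see \cite[Section 1]{BJ}. This is a compact space whose points are the real valuations, trivial on $\C$, of the function fields of subvarieties of $Y$. Each $v\in Y^\an$ has a center $c(v)$, which is a scheme point of $Y$. The only point centered at $\eta_Y$ is the trivial valuation of $\C(Y)$. For a section $F$ of a line bundle, $v(F)\in[0,\infty]$ is continuous in $v$. The value of $v$ on an ideal or a linear system is the minimum over generators.

\begin{lemma}\label{lem:atoms}
A finite Radon measure on $Y^\an$ is concentrated on the valuations whose centers belong to some countable set.
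\end{lemma}

\begin{proof}
(Compare \cite{GigN}.) Remove the countably many sets $\{c(v)=y\}$ of positive measure. If some mass remains, take a minimal closed $Z$ for which the open set $\{v(I_Z)>0\}$ has positive remaining mass. The corresponding open sets for proper closed subsets of $Z$ are null and form a directed family, so their union is null by inner regularity. Hence $Z$ is irreducible and $\{c(v)=\eta_Z\}$ has positive remaining mass, a contradiction.
\end{proof}

We call $y$ an \emph{atom} of the measure if $\{c(v)=y\}$ has positive mass.

\subsection{Moving parts}
Let $\Theta$ be a linear system on a projective variety of dimension $p$. We write $\mov(\Theta)=Q^p$, where $Q$ is the base point free moving part of $\Theta$ on a smooth birational model, and we set $\mov(0)=0$. If $0\neq\Theta'\subseteq\Theta$ has moving part $Q'$ on the same model, then $Q-Q'$ is effective and both classes are nef. Therefore
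\begin{equation}\label{eq:mov}
\mov(\Theta)-\mov(\Theta')\ \geq\ \sum_E\bigl(\ord_E\Theta'-\ord_E\Theta\bigr)\,(Q'^{\,p-1}\cdot E)\ \geq\ 0,
\end{equation}
where $E$ runs over the prime divisors of the model.

\section{Invariant Measures on the Space of Valuations}\label{sec:measures}

In this section we show that the invariant measures which will occur later are centered on exceptional subvarieties, and we bound the order to which a large linear system can vanish at their points.

Define $\hphi:X^\an\to X^\an$ by $\hphi(v)=d^{-1}\vphi_*v$. Each point has $d^k$ preimages counted with multiplicity, and summation over preimages preserves continuous functions \cite[Section 2]{GigE}. By duality we obtain a weakly continuous pullback $\hphi^*$ on Radon measures. We call a Radon probability measure $\nu$ on $X^\an$ \emph{tame} if $\hphi_*\nu=\nu$ and there is a constant $C$ with
\begin{equation}\label{eq:tame}
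\int v(F)\,d\nu(v)\leq CN\qquad\text{for all }N\geq1\text{ and }0\neq F\in H^0(X,NL).
\end{equation}

A Fubini--Study function is a function $u(v)=N^{-1}\max_j(\lambda_j-v(F_j))$, where the finitely many nonzero sections $F_j\in H^0(X,NL)$ have no common zero and $\lambda_j\in\mathbb Q$. It has an energy $\mathrm E(u)\leq\sup u$ and a Monge--Amp\`ere probability measure $\MA(u)$, both defined by intersection numbers on a test configuration.

\begin{theorem}[{\cite[Introduction and Section 9]{BJ}}]\label{thm:BJ}
Let $\nu$ be a Radon probability measure on $X^\an$ such that $\mathrm E(u)-\int u\,d\nu$ is bounded above on Fubini--Study functions. If this quantity tends to its supremum along a sequence $u_i$, then $\MA(u_i)\to\nu$ weakly.
\end{theorem}

\begin{proposition}\label{prop:balanced}
If $\nu$ is tame, then $\hphi^*\nu=d^k\nu$. Every atom of $\nu$ is the generic point of $X$ or of an exceptional subvariety.
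\end{proposition}

\begin{proof}
After adding a constant to $u$, we may assume that $\max_j\lambda_j=0$. Then $\mathrm E(u)\leq0$, and $-\int u\,d\nu\leq C$ by \eqref{eq:tame}. So Theorem \ref{thm:BJ} applies.

The function $u\circ\hphi$ is the Fubini--Study function defined by the sections $\vphi^*F_j$ and the constants $d\lambda_j$. The projection formula on test configurations, together with homogeneity under scaling of valuations, gives
\[
\mathrm E(u\circ\hphi)=\mathrm E(u),\qquad \MA(u\circ\hphi)=d^{-k}\hphi^*\MA(u).
\]
As $\nu$ is invariant, the sequence $u_i\circ\hphi$ is maximizing whenever $u_i$ is. Passing to the limit gives $\nu=d^{-k}\hphi^*\nu$.

By invariance and Poincar\'e recurrence, every atom $z$ is periodic. If $\vphi(z')=z$, then by flatness every valuation centered at $z$ has a preimage centered at $z'$. So $z'$ is also an atom, and hence is periodic. The cycle of $z$ is therefore totally invariant.
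\end{proof}

\begin{proposition}\label{prop:order}
Let $\nu$ be tame, and suppose that all its atoms have codimension at most $e$. There are $C,\tau_0>0$ with the following property. If $\lambda,\sigma>0$, $0<\tau<\tau_0$, $N\geq1/\tau$, and $\Lambda\subseteq H^0(X,NL)$ has codimension at most $\lambda N^k$, then
\[
\nu\{v:v(\Lambda)\geq\sigma N\}\leq C\left(\lambda\tau^{-e}+\tau/\sigma\right).
\]
\end{proposition}

\begin{proof}
Choose $m$ with $\tau N/d<d^m\leq\tau N$. We regard $\Lambda$ as a space of sections of the vector bundle $\cF=\vphi^m_*(NL)$, which has rank $R=d^{km}$. Let $z$ be an atom, and let $r$ be the codimension of the span of $\Lambda$ in the fiber $\cF\otimes\C(z)$.

We first bound $r$. Put $a=\lceil1/(2\tau)\rceil$. If $\tau_0$ is small, then $H^i(X,(N-ad^m-id^m)L)=0$ for all $i>0$. So $\cF\otimes L^{-a}$ is $0$-regular, and hence globally generated. Choose $r$ of its sections whose images in the fiber at $z$ are independent modulo the span of $\Lambda$. There are at least $a^{k-e}/k!$ sections of $aL$ whose restrictions to $\overline{\{z\}}$ are linearly independent. The products are linearly independent modulo $\Lambda$. Thus $ra^{k-e}\leq k!\,\lambda N^k$, which gives
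\begin{equation}\label{eq:corank}
r/R\leq C\lambda\tau^{-e}.
\end{equation}

Now choose a basis $f_1,\dots,f_R$ of $\cF_z$ of which $R-r$ elements lie in $\Lambda$. Trivializing $L$ over the semilocal ring $\mathcal A=(\vphi^m_*\cO_X)_z$, we view it as a basis of $\mathcal A$ over $\cO_{X,z}$. Its discriminant is the norm of $J_m$, up to a unit. Let $v$ be centered at $z$ and finite on this discriminant; by \eqref{eq:tame} the second condition holds almost everywhere. There are $R$ homomorphisms $\iota_i$ from $\mathcal A$ to an algebraic closure of the completed residue field of $v$, and they give the preimages $v_1,\dots,v_R$ of $v$ under $\hphi^m$. The discriminant equals $\det(\iota_i f_j)^2$. Expanding the determinant shows that the sum of the $R-r$ smallest of the numbers $v_i(\Lambda)$ is at most $\frac12\sum_iv_i(J_m)$. Hence
\[
\#\{i:v_i(\Lambda)\geq\sigma N\}\leq r+\frac1{\sigma N}\sum_iv_i(J_m).
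\]
Divide by $R$ and integrate. By Proposition \ref{prop:balanced} and \eqref{eq:corank},
\[
\nu\{v(\Lambda)\geq\sigma N\}\leq C\lambda\tau^{-e}+\frac1{\sigma N}\int v(J_m)\,d\nu .
\]
Finally, the chain rule and invariance give $\int v(J_m)\,d\nu=\sum_{j<m}d^j\int v(J_1)\,d\nu\leq Cd^m\leq C\tau N$.
\end{proof}

\section{Valuations Attached to the Intersections}\label{sec:valuations}

We now encode the intersections as a measure on sequences of valuations. The construction is needed on several varieties over $X$.

A \emph{lift} consists of a projective variety $Y$, a surjective morphism $Y\to X$, and rational maps $\psi_n:V\dashrightarrow Y$ over $\gamma_n$, given for almost all $n$. We require that each proper closed subset of $Y$ fails to contain $\psi_n(V)$ for almost all $n$. A birational model of a lift is again a lift. A lift with a very ample line bundle $A$ is \emph{bounded} if there is an integer $a$ such that each $\psi_n$, followed by the embedding defined by $A$, is given by a subsystem of $|ad^nH|$. For example, $(X,L)$ is a bounded lift.

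Fix a nonzero linear system $\Pi\subseteq H^0(X,tL)$. For almost all $n$ we have $\gamma_n^*\Pi\neq0$. On a smooth model of $V$, write this system as a base point free part of class $P_n$ plus a fixed part $\sum a_EE$, with all $a_E>0$. To each $E$ we attach a valuation and a weight,
\[
w_E=\ord_E/a_E\qquad\text{and}\qquad d^{-pn}a_E\,(P_n^{p-1}\cdot E).
\]
The divisors of positive weight, and their weights, do not depend on the model. The total weight is at most $t^pH^p$.

Given a lift $Y$, we associate with $E$ the sequence
\[
v_m=d^m\,(\psi_{n-m})_*w_E\in Y^\an,\qquad m\geq0,
\]
using the trivial valuation when $\psi_{n-m}$ is not defined. The weights define a measure $\mu_n$ on the compact space of sequences $(v_m)_{m\geq0}$. Let $\mu$ be the Radon measure with $\int\chi\,d\mu=\Mean(\int\chi\,d\mu_n)$ for all continuous $\chi$. Then
\begin{equation}\label{eq:port}
\mu(U)\leq\Mean(\mu_n(U))\ \text{ for open }U,\qquad \mu(K)\geq\Mean(\mu_n(K))\ \text{ for closed }K.
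\end{equation}
These measures are compatible with morphisms between lifts, so we use the letter $\mu$ for all of them. Almost everywhere we have $v_0(\Pi)=1$ and, on $X$, also $\hphi(v_{m+1})=v_m$.

\begin{lemma}\label{lem:bezout}
Let $(Y,A)$ be a bounded lift. There is a constant $C$ such that $\int v_m(F)\,d\mu\leq CN$ for all $m$, $N$ and $0\neq F\in H^0(Y,NA)$.
\end{lemma}

\begin{proof}
For almost all $n$ we have $\psi_{n-m}^*F\neq0$, and then
\[
\int v_m(F)\,d\mu_n\leq d^{m-pn}\,(Nad^{n-m}H)\cdot P_n^{p-1}\leq Nat^{p-1}H^p.
\]
Apply $\Mean$ to bounded truncations of $v_m(F)$, and use monotone convergence.
\end{proof}

Let $\Omega$ be a Borel set with $\mu(\Omega)>0$. Restrict $\mu$ to $\Omega$, normalize it, push it forward by $v_m$, and take the mean over $m$. This gives a Radon probability measure $\nu_\Omega$ on $Y^\an$. As in \eqref{eq:port}, for every open $U\subseteq Y^\an$ there is an $m$ with
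\begin{equation}\label{eq:choose}
\mu(\Omega\cap\{v_m\in U\})\geq\tfrac12\,\mu(\Omega)\,\nu_\Omega(U).
\end{equation}
When $Y=X$, the measure $\nu_\Omega$ is tame by Lemma \ref{lem:bezout}.

The next lemma says that vanishing conditions arranged in triangular form are independent on $V$, so that there cannot be many of them. For $\Lambda\subseteq H^0(Y,NA)$ we put $v\langle\Lambda\rangle=v(\Lambda)/N$.

\begin{lemma}\label{lem:triangular}
Let $(Y,A)$ be a bounded lift and let $\sigma\in(0,1/t)$ be rational. Let $m_1,\dots,m_M\geq0$, and let $\Lambda_1,\dots,\Lambda_{M+1}$ be spaces of sections of positive multiples of $A$, of which only the last may be zero. Suppose that for each $i\leq M$ the open set
\[
U_i=\bigl\{v_{m_i}\langle\Lambda_i\rangle<\sigma\ \text{ and }\ v_{m_i}\langle\Lambda_j\rangle>2\sigma\text{ for all }j>i\bigr\}
\]
satisfies $\mu(U_i)\geq\theta$. Then the following hold, with $C$ depending only on the lift.
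\begin{enumerate}
\item We have $M\theta\sigma^p\leq C$.
\item If $(Y,A)=(X,L)$ and $\Lambda_{M+1}=F\cdot H^0(X,(N-N')L)$ with $0\neq F\in H^0(X,N'L)$, then $M\theta\sigma^p\leq CN'/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing the $\Lambda_j$ by powers, we may assume that they have the same degree $N$ and that each $b_i=\sigma Nd^{-m_i}$ is an integer. Fix $n$ outside a set of Banach density zero, and work on a model of $V$ which resolves $\psi_n$ and all the systems below. Put
\[
\Xi=H^0(V,Nd^nH),\qquad \Xi_i=(\gamma_{n+m_i}^*\Pi)^{b_i}\cdot H^0\bigl(V,(1-t\sigma)Nd^nH\bigr)\subseteq\Xi,
\]
and
\[
\Theta_i=\sum_{j\geq i}\psi_n^*\Lambda_j\cdot\Xi,\qquad\Theta_i'=\psi_n^*\Lambda_i\cdot\Xi_i+\Theta_{i+1}.
\]
Thus $\Theta_{i+1}\subseteq\Theta_i'\subseteq\Theta_i$.

Let $E$ be a divisor contributing to $\mu_{n+m_i}(U_i)$, and write $w=w_E$. Then $w(\psi_n^*\Lambda_i)<b_i$, $w(\Xi_i)=b_i$ and $w(\Theta_{i+1})>2b_i$. It follows that $w(\Theta'_i)-w(\Theta_i)=b_i$, and that $w(\Theta_i')$ is attained on $\psi_n^*\Lambda_i\cdot\Xi_i$. So the restriction to $E$ of the moving part $Q'$ of $\Theta_i'$ contains, up to a fixed divisor, a base point free system of class $b_iP_{n+m_i}|_E$. Hence $Q'^{\,p-1}\cdot E\geq b_i^{p-1}P_{n+m_i}^{p-1}\cdot E$. By \eqref{eq:mov},
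\[
\mov(\Theta_i)-\mov(\Theta_{i+1})\geq b_i^p\sum_Ea_E\,(P_{n+m_i}^{p-1}\cdot E)=\sigma^pN^pd^{pn}\mu_{n+m_i}(U_i).
\]

Now sum over $i$. We have $\mov(\Theta_1)\leq(a+1)^pN^pd^{pn}H^p$. In case (2) we have more precisely $\mov(\Theta_1)\leq(2N)^pd^{pn}H^p$ and $\mov(\Theta_{M+1})=(2N-N')^pd^{pn}H^p$. Divide by $N^pd^{pn}$ and apply $\Mean$. Shift invariance and \eqref{eq:port} give both statements.
\end{proof}

\section{Mass on Smaller Subvarieties}\label{sec:excess}

Throughout this section, $W$ is an admissible subvariety of codimension $p$. We first show that its proper closed subsets carry no mass, and then express the remaining mass through intersection numbers.

\begin{proposition}\label{prop:excess}
Let $Z\subsetneq W$ be closed. For any choice of $\Pi$, we have $v_0(I_Z)=0$ almost everywhere with respect to $\mu$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{lem:atoms}, after shrinking $Z$ we may assume that it is irreducible and that
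\[
\Omega=\{c(v_0)=\eta_Z,\ v_0(I_Z)>\epsilon\}
\]
has positive measure for some rational $\epsilon>0$. Write $\codim Z=p+e$, so that $e\geq1$, and let $\nu=\nu_\Omega$ on $X^\an$.

Every atom of $\nu$ has codimension at most $e$. Indeed, by Proposition \ref{prop:balanced} an atom other than $\eta_X$ is the generic point of an exceptional subvariety $E$. By \eqref{eq:choose}, there is an $m$ such that $c(v_m)\in E$ on a subset of $\Omega$ of positive measure. So $Z\subseteq W\cap\vphi^m(E)$, and admissibility gives $p+e\geq p+\codim E$.

We next count conditions. Let $I_Z$ become $\cO(-D)$ on a smooth model of $X$. For small $s>0$ the class $L-sD$ is nef, and
\[
(L-sD)^k=L^k+O(s^{p+e}),
\]
because $L^{k-j}\cdot D^j=0$ for $0<j<p+e$. If $D_m$ denotes the pullback of $D$ by $\vphi^m$, on a suitable model, then $L-sd^{-m}D_m=d^{-m}\vphi^{m*}(L-sD)$ is nef and has the same volume. Take $s=2\sigma/\epsilon$, with $\sigma$ small and rational. By asymptotic Riemann--Roch, for $N$ large and divisible, the sections of $NL$ vanishing along $sNd^{-m}D_m$ form a subspace of codimension at most $C\sigma^{p+e}N^k$. Here $C$ is independent of $m$ and $\sigma$. Such sections satisfy $v_m(F)>2\sigma N$ almost everywhere on $\Omega$.

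Consequently, for any $m_1,\dots,m_{i-1}$ and arbitrarily large $N$, there is a subspace $\Lambda_i\subseteq H^0(X,NL)$ with
\begin{equation}\label{eq:siegel}
\codim\Lambda_i\leq Ci\sigma^{p+e}N^k,\qquad v_{m_j}\langle\Lambda_i\rangle>2\sigma\ \text{ a.e.\ on }\Omega\text{ for }j<i.
\end{equation}
We choose $\Lambda_1,m_1,\Lambda_2,m_2,\dots$ in this order.

\textbf{Case 1:} $\nu$ is the Dirac mass at the trivial valuation. Let $M=\lfloor\sigma^{-p-1/2}\rfloor$. For small $\sigma$ and $i\leq M$, \eqref{eq:siegel} shows that $\Lambda_i\neq0$. So $\nu\{v\langle\Lambda_i\rangle<\sigma\}=1$, and by \eqref{eq:choose} we can choose $m_i$ with
\[
\mu(\Omega\cap\{v_{m_i}\langle\Lambda_i\rangle<\sigma\})\geq\mu(\Omega)/2.
\]
Put $\Lambda_{M+1}=0$. Lemma \ref{lem:triangular}(1) bounds $M\sigma^p$ independently of $\sigma$, which is false as $\sigma\to0$.

\textbf{Case 2:} $\nu$ is any other measure. By Lemma \ref{lem:atoms}, there are $0\neq h\in H^0(X,lL)$ and a rational $\epsilon'>0$ with $\theta:=\nu\{v(h)>\epsilon'\}>0$. Let $M=\lfloor\sigma^{-p+1/2}\rfloor$. For $i\leq M$, the codimension of $\Lambda_i$ is at most $C\sigma^{e+1/2}N^k$. Proposition \ref{prop:order}, with $\tau=\sigma^{1+1/(4k)}$, gives
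\[
\nu\{v\langle\Lambda_i\rangle\geq\sigma\}\leq C\bigl(\sigma^{1/4}+\sigma^{1/(4k)}\bigr)\leq\theta/2
\]
for small $\sigma$. By \eqref{eq:choose} we can choose $m_i$ with
\[
\mu\bigl(\Omega\cap\{v_{m_i}\langle\Lambda_i\rangle<\sigma,\ v_{m_i}(h)>\epsilon'\}\bigr)\geq\theta\mu(\Omega)/4.
\]
Put $\Lambda_{M+1}=h^b\cdot H^0(X,(N-bl)L)$, where $b=2\sigma N/\epsilon'$. Lemma \ref{lem:triangular}(2) gives $M\sigma^p=O(\sigma)$, which is again false as $\sigma\to0$.
\end{proof}

If $X'$ is a lift, we write $V_n$ for the cycle $(\psi_n)_*[V]$ on $X'$.

\begin{corollary}\label{cor:support}
Let $X'$ be a smooth lift of dimension $k$, and let $Z\subsetneq W$ be closed. If $\beta\in H^{2p}(X',\C)$ restricts to zero on the complement of the preimage of $Z$, then $\beta\cdot V_n\approx0$.
\end{corollary}

\begin{proof}
Passing to a higher model, we may assume that $I_Z$ becomes $\cO(-D)$, where the support of $D$ has simple normal crossings. By \cite[Corollaire 8.2.8]{Del}, the class $\beta$ is a sum of Gysin images of classes on the components of $D$. Representing these classes by smooth forms, we get
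\[
|\beta\cdot V_n|\leq C\,D\cdot A^{p-1}\cdot V_n
\]
for an ample $A$ on $X'$ and almost all $n$.

By flattening \cite{RG}, some model of $X'$ is finite over a blow-up of $X$, and ample classes on this blow-up pull back to ample classes. So there is a linear system $\Pi$ on $X$ whose moving part $P$ has the property that $P-A$ is nef on a common model. After multiplying $\Pi$ by a system generating $I_Z$, we may also assume that its base ideal lies in $I_Z$. For this $\Pi$ we have $v_0(I_Z)\leq1$ on the support of each $\mu_n$, and
\[
D\cdot A^{p-1}\cdot V_n\leq D\cdot P^{p-1}\cdot V_n=d^{pn}\int v_0(I_Z)\,d\mu_n .
\]
Now apply Proposition \ref{prop:excess}.
\end{proof}

From now on we take $\Pi=H^0(X,I_W\otimes L^t)$, with $t$ so large that $\Pi$ generates $I_W$. By Proposition \ref{prop:excess} and Lemma \ref{lem:atoms}, the center of $v_0$ on $X$ is $\eta_W$ almost everywhere. Put
\[
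I_n(W)=(\gamma_n)_*[V]\cdot[W],\qquad \mathsf s_n(W)=\sum_Ea_E\,(P_n^{p-1}\cdot E).
\]

\begin{lemma}\label{lem:mass}
We have $\mathsf s_n(W)\approx I_n(W)$.

More generally, let $X_1\to X$ be a finite normal lift which is \'etale at the generic point of a component $W_1$ of the preimage of $W$. Let $\pi:X'\to X_1$ be a resolution which is an isomorphism over the smooth locus. Suppose that $\beta\in H^{2p}_{\pi^{-1}(W_1)}(X',\C)$ agrees with the fundamental class of $W_1$ on a Zariski neighborhood of $\eta_{W_1}$. Then, taking centers on $X_1$,
\[
\mu\{c(v_0)=\eta_{W_1}\}=\Mean(d^{-pn}\,\beta\cdot V_n).
\]
\end{lemma}

\begin{proof}
Choose a smooth model over $X'$ on which $I_W$ becomes $\cO(-D)$, and which is the blow-up of $W_1$ over a neighborhood of $\eta_{W_1}$. Let $D_1$ be the component of $D$ dominating $W_1$, and put $P=tL-D$. Both $D_1\cdot P^{p-1}$ and the pullback of $\beta$ are classes with support over $W_1$. By the blow-up formula they agree, as classes with support, over a neighborhood of $\eta_{W_1}$ on which $W_1$ is smooth and on which $L$ and the normal bundle are trivial. Their difference is therefore supported over a proper closed subset of $W$. By Corollary \ref{cor:support},
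\[
\beta\cdot V_n\approx D_1\cdot P^{p-1}\cdot V_n=d^{pn}\int v_0(D_1)\,d\mu_n.
\]
Almost everywhere, $v_0(D_1)$ equals $1$ if the center on $X_1$ is $\eta_{W_1}$, and equals $0$ otherwise. This proves the second statement. For the first, take $X_1=X$ and use $D$ in place of $D_1$.
\end{proof}

\section{Tangent Planes of the Iterates}\label{sec:tangent}

Proposition \ref{prop:excess} does not yet keep the intersection points away from $Z$. At a point over $Z$ where the order of contact with $W$ tends to infinity, $w_E(I_Z)$ can tend to zero. To exclude this we keep track of tangent planes.

Let $\bP$ be the bundle of lines in $\bigwedge^pT_X$. Each $\gamma_n$ is generically an immersion, so its derivative gives a rational map $\psi_n:V\dashrightarrow\bP$. The derivative of $\vphi$ induces a rational self-map $\Phi$ of $\bP$. It is \'etale over $X\smallsetminus\Crit$, it is defined at the generic point $\eta_n$ of $\psi_n(V)$, and $\Phi(\eta_n)=\eta_{n+1}$.

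Choose a progression $j+r\N$ along which the closure of the points $\eta_n$ is minimal. All its infinite subprogressions give the same closure, and by continuity the same is true for each shift $j+i+r\N$. It suffices to prove Theorem \ref{thm:bezout} along these shifts. So we replace $(\vphi,\gamma_0)$ by $(\vphi^r,\gamma_{j+i})$, and let $Y\subseteq\bP$ be the closure of $\{\eta_n\}$. By Fact \ref{fact:wdml}, a proper closed subset of $Y$ contains $\eta_n$ only for a set of $n$ of Banach density zero. Hence $Y$ is irreducible, and it is a lift.

Fix $a$ such that $\Omega^p_X\otimes L^{a-1}$ is globally generated and $A=\cO_{\bP}(1)+aL$ is very ample. Sections of $\Omega_X^p\otimes L^a$ pull back under $\gamma_n$ to sections of $K_V+ad^nH$. Since $H$ is big, $(Y,A)$ is a bounded lift.

For general $x\in X$, the map $\Phi$ embeds the fiber $Y_x$ linearly in $Y_{\vphi(x)}$. These fibers have the same pure dimension and the same degree, so the embedding is onto. It follows that $\Phi^{-1}(Y)=Y$ over $X\smallsetminus\Crit$. Thus $\Phi|_Y:Y\dashrightarrow Y$ is \'etale there.

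Let $W$ be admissible of codimension $p$. Write $y_m$ and $z_m$ for the centers of $v_m$ on $Y$ and on $X$, and put
\[
\Omega^{\mathrm{et}}=\{z_m\notin\Crit\text{ for all }m\geq1\}.
\]

\begin{proposition}\label{prop:tangent}
Almost everywhere on $\Omega^{\mathrm{et}}$, the point $y_0$ has codimension at most $p$ in $Y$.
\end{proposition}

\begin{proof}
Otherwise there are a subvariety $T\subset Y$ of codimension $c\geq p+1$ and a rational $\epsilon>0$ such that
\[
\Omega=\Omega^{\mathrm{et}}\cap\{y_0=\eta_T,\ v_0(I_T)>\epsilon\}
\]
has positive measure. Let $\nu=\nu_\Omega$ on $Y^\an$.

We claim that $\nu$ is the Dirac mass at the trivial valuation. Its image on $X^\an$ is tame. Since $z_0=\eta_W$, no $z_m$ lies in an exceptional subvariety. By Proposition \ref{prop:balanced} and \eqref{eq:choose}, all atoms of $\nu$ therefore lie over $\eta_X$. The map $\widehat\Phi=d^{-1}\Phi_*$ is continuous on $\{v(J_1)<\infty\}$ and sends $v_{m+1}$ to $v_m$. By Lemma \ref{lem:bezout}, the mass of $\{v_m(J_1)\geq K\}$ is $O(1/K)$ uniformly in $m$, so $\nu$ is $\widehat\Phi$-invariant. Every atom $y$ is thus periodic, say of period $r$. As $\Phi^r$ is \'etale at $y$, the map $\widehat\Phi^{\,r}$ divides $v(\fm_y)$ by $d^r$ on $\{c(v)=y\}$. If $y\neq\eta_Y$, then $0<v(\fm_y)<\infty$ almost everywhere on this set, and this contradicts Poincar\'e recurrence. The claim follows.

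Let $T_m$ be the closure of the set of preimages of $\eta_T$ under $\Phi^m$ that lie over $\{J_m\neq0\}$. It has pure codimension $c$. Pulling back twisted forms by $\vphi^m$ gives sections of $A+a(d^m-1)L$, and $A-L$ is globally generated. So $\Phi^m$ is given by sections of a multiple $O(d^m)$ of $A$ which have no common zero over $\{J_m\neq0\}$. Hence $T_m$ is a union of components of a set cut out in degree $O(d^m)$, and B\'ezout's inequality gives $\deg T_m\leq Cd^{cm}$.

Let $q:Y\to\bP^{\ell}$ be a finite linear projection, with $\ell=\dim Y$. A form $F$ of degree $N$ on $\bP^\ell$ vanishes to order $b$ along $q(T_m)$ as soon as its derivatives of order less than $b$, in $c$ general constant directions, vanish on $q(T_m)$. For large $N$ this amounts to at most $Cb^cd^{cm}N^{\ell-c}$ linear conditions. For $b=2\sigma N/(\epsilon d^m)$, this number is at most $C'\sigma^cN^\ell$, with $C'$ independent of $m$ and $\sigma$. On $\Omega$, the point $y_m$ is a generic point of $T_m$, and \'etaleness gives $v_m(\fm_{y_m})=d^mv_0(I_T)$. So $v_m(q^*F)>2\sigma N$.

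Thus, for small $\sigma$ and $i\leq\sigma^{-p-1/2}$, there is a nonzero system $\Lambda_i$ on $Y$ satisfying the second condition in \eqref{eq:siegel}. Case 1 of the proof of Proposition \ref{prop:excess} now applies to $Y$ and gives a contradiction.
\end{proof}

\section{A Vanishing Theorem for Degenerate Components}\label{sec:bott}

It may happen that a whole component of $Y$ over $W$ consists of planes which are not transverse to $W$. Here we prove that such a component carries no mass.

Let $\kappa:\tX\to X$ be the normalization of $X$ in the algebraic closure of $\C(X)$ in $\C(Y)$. There is a dominant rational map $Y\dashrightarrow\tX$, which makes $\tX$ a lift. The map $\Phi$ induces a finite endomorphism $\tphi$ of $\tX$ over $\vphi$. Choose a proper closed subset $X_0\subset X$ such that the following hold over its complement:
\begin{itemize}
\item $\kappa$ is \'etale and $Y\to X$ is flat;
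\item $Y\dashrightarrow\tX$ is defined on a dense subset of each fiber $Y_x$, and identifies the set of components of $Y_x$ with $\kappa^{-1}(x)$;
\item the linear spans of these components form a subbundle $\cS\subseteq\bigwedge^pT_{\tX}$.
\end{itemize}

Since $\Phi$ maps general fibers of $Y$ isomorphically onto fibers, $\cS$ is generically equal to its pullback under $\tphi$. For the same reason, the finite map $\tX\to X\times_{\vphi,X,\kappa}\tX$ is bijective on general fibers. These fibers are dense in the target because $\vphi$ is flat, so the map is onto. In other words,
\begin{equation}\label{eq:onto}
\tphi(\kappa^{-1}(x))=\kappa^{-1}(\vphi(x))\qquad\text{for every }x\in X.
\end{equation}

Let $W\not\subseteq X_0$ be admissible of codimension $p$, and let $g_1,\dots,g_p$ generate its ideal at $\eta_W$. A component $\tW$ of $\kappa^{-1}(W)$ is \emph{degenerate} if $dg_1\wedge\dots\wedge dg_p$ annihilates the fiber of $\cS$ at $\eta_{\tW}$.

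\begin{proposition}\label{prop:bott}
If $\tW$ is degenerate, then the set where $v_0$ has center $\eta_{\tW}$ on $\tX$ is $\mu$-null.
\end{proposition}

Fix a resolution $\pi:X'\to\tX$ which is an isomorphism over the smooth locus, and put $\bO^j=\pi_*\Omega^j_{X'}$. Let $\cQ$ be the quotient of $\bO^p$ by the subsheaf of forms which generically annihilate $\cS$. These sheaves are torsion-free, and $\cQ=\cS^\vee$ over $X\smallsetminus X_0$. Regular forms are preserved by pullback and by trace under proper generically finite maps of smooth varieties. So each $\cF\in\{\bO^j,\cQ\}$ has maps
\[
\tphi^{m*}:\cF\to\tphi^m_*\cF,\qquad\Tr:\tphi^m_*\cF\to\cF,\qquad\text{with}\quad\Tr(u\cdot\tphi^{m*}\omega)=\Tr(u)\,\omega
\]
for functions $u$.

For a closed set $S$ of pure codimension $p$, let $\cH^i_S(\cF)$ be the local cohomology sheaves. Let $\cR_S(\cF)$ be the direct sum of the skyscraper sheaves $H^p_\eta(\cF)$ at the generic points $\eta$ of $S$. The fundamental class of $\tW$ is the section of $\cR_{\tW}(\bO^p)$ given by
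\[
[\tW]=\left[\frac{dg_1\wedge\dots\wedge dg_p}{g_1\cdots g_p}\right].
\]

\begin{lemma}\label{lem:depth}
Let $\cF$ be one of the sheaves $\bO^j$ or $\cQ$. Then:
\begin{enumerate}
\item $\cH^i_{\tW}(\cF)=0$ for $i<p$;
\item the map $\cH^p_{\tW}(\cF)\to\cR_{\tW}(\cF)$ is injective;
\item for $\cF=\bO^p$, its image contains $[\tW]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the analogous statements near a well-chosen preimage of a given point, and then take traces. Put $W_m=\tphi^{-m}(\tW)$. Since $\tphi$ is finite and open, $W_m$ has pure codimension $p$.

\textbf{Step 1: general position.} For a coherent sheaf $\mathcal G$ on $\tX$, consider the sets
\[
S_j(\mathcal G)=\{y:\operatorname{depth}\mathcal G_y+\dim\overline{\{y\}}\leq j\}.
\]
They are closed, by the Auslander--Buchsbaum formula in an ambient projective space. We have $\dim S_j(\mathcal G)\leq j$, and the inequality is strict if $\mathcal G$ is torsion-free and $j<k$. Let $\mathcal C$ be the finite collection of all components of these sets for the sheaves $\bO^i$, $\cQ$ and $R^i\pi_*\Omega^p_{X'}$, together with the components of the singular locus of $\tX$.

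Suppose that on some open set we have $\dim(W_m\cap\Gamma)\leq\dim\Gamma-p$ for all $\Gamma\in\mathcal C$. There, all the listed sheaves have depth at least $p$ at the points of $W_m$. The sheaves $\bO^j$ and $\cQ$ have depth at least $p+1$ at its non-generic points. So (1) and (2) hold for $W_m$ on this open set. The generic points of $W_m$ are smooth points of $\tX$, and $\tphi^{m*}[\tW]$ is the fundamental class of a cycle supported on $W_m$. The strict transform of this cycle has a class in $H^p_{\pi^{-1}(W_m)}(\Omega^p_{X'})$. By the depth bounds and the Leray spectral sequence, this group equals $H^p_{W_m}(\bO^p)$. So (3) holds there for $\tphi^{m*}[\tW]$.

\textbf{Step 2: choosing a preimage.} Let $z\in\tW$ be a closed point, and let $O$ be the closure of $\bigcup_m\tphi^{-m}(z)$. As $\tphi$ is open, $\tphi^{-1}(O)\subseteq O$. By \eqref{eq:onto}, $\vphi^{-1}(\kappa(O))\subseteq\kappa(O)$. Equality holds because the descending chain of preimages stabilizes and $\vphi$ is surjective. So if $O_1$ is a component of $O$ of maximal dimension, then $\kappa(O_1)$ is exceptional or equal to $X$. Admissibility gives
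\[
\dim(W_m\cap O_1)\leq\dim O_1-p\qquad\text{for all }m.
\]

Let $z'$ be a general point of $O_1$. Every $\Gamma\in\mathcal C$ through $z'$ contains $O_1$, and near $z'$ the set $O_1$ is cut out in $\Gamma$ by $\dim\Gamma-\dim O_1$ equations. Hence $\dim_{z'}(W_m\cap\Gamma)\leq\dim\Gamma-p$ for all $m$. The preimages of $z$ are dense in $O_1$, so we may take $z'\in\tphi^{-m}(z)$ for some $m$. Step 1 then applies near $z'$.

\textbf{Step 3: taking the trace.} Work on an affine neighborhood of $z$. Let $\omega$ be a section of the sheaf in (1), or a section of the kernel in (2), or the image of $[\tW]$ in the cokernel in (3). These sheaves are quasi-coherent and inherit pullback and trace maps. By Steps 1 and 2, $\tphi^{m*}\omega$ vanishes near $z'$. Choose a function $u$ with $u(z')=1$ which vanishes on the support of $\tphi^{m*}\omega$ and at the other points of $\tphi^{-m}(z)$. Then $u^l\,\tphi^{m*}\omega=0$ for some $l\geq1$, so $\Tr(u^l)\,\omega=0$. The value of $\Tr(u^l)$ at $z$ is the local degree of $\tphi^m$ at $z'$, which is not zero. Thus $\omega$ vanishes near $z$.
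\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bott}]
By Lemma \ref{lem:depth}, $[\tW]$ extends uniquely to a class $\alpha\in H^p_{\tW}(\tX,\bO^p)$. The class $d\alpha$ vanishes at $\eta_{\tW}$. So does the image of $\alpha$ in $H^p_{\tW}(\tX,\cQ)$, since degeneracy says that the numerator of $[\tW]$ maps into $(g_1,\dots,g_p)\cQ$. By Lemma \ref{lem:depth}(2), both classes vanish globally.

Lemma \ref{lem:depth}(1) identifies the kernel of $d$ on $H^p_{\tW}(\tX,\bO^p)$ with the hypercohomology group $\mathbb H^{2p}_{\tW}(\tX,\bO^{\geq p})$. Pulling back to $X'$ and passing to de Rham cohomology, we obtain from $\alpha$ a class $\beta\in H^{2p}_{\pi^{-1}(\tW)}(X',\C)$. Up to the usual nonzero constant, $\beta$ is the fundamental class of $\tW$ over the smooth locus.

For almost all $n$, let $V'\to X'$ be a morphism from a smooth model of $V$ which resolves the lift of $\gamma_n$. Since $\dim V'=p$, the number $\beta\cdot V_n$ is computed by the image of $\alpha$ in $H^p(V',\Omega^p_{V'})$. The general tangent plane of $V'$ maps into $\cS$, so the pullback of $p$-forms from $\tX$ to $V'$ factors through $\cQ$. Hence $\beta\cdot V_n=0$, and Lemma \ref{lem:mass} finishes the proof.
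\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proof}

Two elementary lemmas remain. The first shows that a non-transverse intersection is visible to the valuations $w_E$, however large its multiplicity.

\begin{lemma}\label{lem:newton}
Let $G:(\C^p,0)\to(\C^p,0)$ be holomorphic with $\det dG(0)=0$. Then $|\det dG|^2\leq C\|G\|$ near $0$. Equivalently, $(\det dG)^2$ is integral over the ideal generated by the components of $G$.
\end{lemma}

\begin{proof}
Otherwise there are points $x_j\to0$ with $\det dG(x_j)\neq0$ and $\|G(x_j)\|=o(|\det dG(x_j)|^2)$. Since $\|dG(x_j)^{-1}\|\leq C|\det dG(x_j)|^{-1}$, the Newton--Kantorovich theorem gives nondegenerate zeros $x_j'$ of $G$ with $x_j'\to0$. These are isolated points of the analytic set $G^{-1}(0)$, and they are different from $0$. Such points cannot accumulate at $0$.
\end{proof}

The second is a version of the count of inverse branches used in the equidistribution of points; compare \cite[Section 1.4]{DS10}. Consider the random backward orbit $\zeta_0=\eta_W,\zeta_1,\zeta_2,\dots$ in which each preimage is chosen with probability proportional to its multiplicity times its residue degree. If $\vphi^{m*}[W]=\sum e_i[W_i]$, then
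\begin{equation}\label{eq:prob}
\Prob(\zeta_m=\eta_{W_i})=\frac{e_i\,[\C(W_i):\C(W)]}{d^{km}}=\frac{e_i\deg W_i}{d^{pm}\deg W}.
\end{equation}
Let $\delta(W)$ be the probability that $\zeta_m\in\Crit$ for some $m\geq1$.

\begin{lemma}\label{lem:backward}
Let $W$ be admissible of codimension $p$ and let $\epsilon>0$. There is an $m$ such that
\[
\Prob\bigl(\zeta_m\in X_0,\text{ or }\zeta_l\in\Crit\text{ for some }l>m\bigr)<\epsilon.
\]
\end{lemma}

\begin{proof}
For constructible $\Gamma\subseteq X$, let $\lambda(\Gamma)$ be the mean over $m$ of $\Prob(\zeta_m\in\Gamma)$. This is finitely additive, and $\lambda(\vphi^{-1}\Gamma)=\lambda(\Gamma)$. We claim that it vanishes on proper closed sets. Otherwise, let $\Gamma\subsetneq X$ be a minimal closed set with $\lambda(\Gamma)>0$. It is irreducible. By recurrence, $\lambda(\Gamma\cap\vphi^{-j}\Gamma)>0$ for some $j\geq1$. So $\vphi^j(\Gamma)=\Gamma$ and $\lambda(\vphi^{-j}\Gamma\smallsetminus\Gamma)=0$. Any other component $\Gamma'$ of $\vphi^{-j}\Gamma$ would map onto $\Gamma$, and would satisfy
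\[
\lambda(\Gamma'\smallsetminus\Gamma)\geq d^{-kj}\lambda\bigl(\Gamma\smallsetminus\vphi^j(\Gamma\cap\Gamma')\bigr)>0.
\]
So $\Gamma$ is exceptional. But $W$ lies in a forward image of $\Gamma$, which contradicts admissibility. This proves the claim, for every invariant mean.

It follows that the expected number of visits to $\Crit$ up to time $m$ is $o(m)$. We can therefore find arbitrarily large $m$ such that, with probability at least $1-\epsilon/2$, we have $\zeta_m\notin X_0$ and there are at most $m/(2k)$ such visits. If the next visit occurs at time $l>m$, then the multiplicity of $\vphi^l$ at $\zeta_l$ is at most $d^{m/2+k}$. By B\'ezout's inequality, a closed point has $O(d^{(k-1)l})$ preimages under $\vphi^l$ on the hypersurface $\Crit$. So this event has probability $O(d^{m/2-l})$. The sum over $l>m$ is $O(d^{-m/2})$, which is less than $\epsilon/2$ for large $m$.
\end{proof}

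Fix a closed subset $B\subsetneq V$. For a closed subset $Z\subsetneq W$ containing the singular locus, let $N_n^{\mathrm{tr}}(W,Z)$ be the number of points $x\in V\smallsetminus B$ such that $\gamma_n(x)\in W\smallsetminus Z$ and $\gamma_n$ is transverse to $W$ at $x$. The norm of the cohomology class of an effective cycle is at most a constant times its degree. So there is a constant $C_0$ with
\[
|(\gamma_n)_*[V]\cdot\Gamma|\leq C_0\,d^{pn}\deg\Gamma
\]
for every effective cycle $\Gamma$ of codimension $p$.

\begin{proposition}\label{prop:count}
If $W\not\subseteq X_0$ is admissible of codimension $p$, then
\[
\Mean\bigl(d^{-pn}(I_n(W)-N_n^{\mathrm{tr}}(W,Z))\bigr)\leq C_0\,\delta(W)\deg W.
\]
\end{proposition}

\begin{proof}
Let $\Omega^{\mathrm{ram}}$ be the complement of $\Omega^{\mathrm{et}}$. We first bound its measure. Regard $\vphi^m:X\to X$ as a lift, with the maps $\gamma_{n-m}$. Apply Lemma \ref{lem:mass} to the components $W_i$ of $\vphi^{m*}[W]$ with $e_i=1$, and subtract from the total mass $\Mean(d^{-pn}I_n(W))$. This gives
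\[
\mu\{z_j\in\Crit\text{ for some }1\leq j\leq m\}=\Mean\Bigl(d^{-pn}\sum_{e_i>1}e_iI_{n-m}(W_i)\Bigr).
\]
By \eqref{eq:prob}, the right side is at most $C_0\delta(W)\deg W$. Letting $m\to\infty$, we get
\begin{equation}\label{eq:ram}
\mu(\Omega^{\mathrm{ram}})\leq C_0\,\delta(W)\deg W.
\end{equation}

Take $t$ large. Choose $s_1,\dots,s_p\in\Pi$ generating $I_W$ at $\eta_W$, and choose $s_0\in H^0(X,tL)$ vanishing on $Z$ but not on $W$. Put
\[
\omega=s_0^{p+1}\,d(s_1/s_0)\wedge\dots\wedge d(s_p/s_0)\in H^0\bigl(X,\Omega^p_X\otimes L^{(p+1)t}\bigr).
\]
Locally, $\omega\equiv s_0\,ds_1\wedge\dots\wedge ds_p$ modulo $(s_1,\dots,s_p)$. We also regard $\omega$ as a section of a line bundle on $Y$. By Proposition \ref{prop:tangent} and flatness, almost everywhere on $\Omega^{\mathrm{et}}$ the point $y_0$ is a generic point of the fiber of $Y$ over $\eta_W$. If $\omega$ vanishes at $y_0$, then the corresponding component $\tW$ is degenerate. Proposition \ref{prop:bott} therefore gives
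\begin{equation}\label{eq:omega}
v_0(\omega)=0\quad\text{almost everywhere on }\Omega^{\mathrm{et}}.
\end{equation}

Let $E$ be a divisor of positive weight at time $n$. Choose a closed point $x$ of its center on $V$, and put $G=(s_1,\dots,s_p)\circ\gamma_n$ near $x$. If $\det dG(x)=0$, then Lemma \ref{lem:newton} gives $w_E(\gamma_n^*\omega)\geq1/2$. If $\det dG(x)\neq0$, then $\gamma_n^*I_W=\fm_x$ near $x$, and $E$ is the exceptional divisor of the blow-up of $x$, with weight $d^{-pn}$. In that case either $s_0(\gamma_n(x))=0$, which gives $w_E(\gamma_n^*\omega)\geq1$, or $x$ is a transverse point over $W\smallsetminus Z$. By B\'ezout's inequality, only $O(d^{(p-1)n})$ transverse points lie on $B$. Hence
\begin{equation}\label{eq:bad}
d^{-pn}\bigl(\mathsf s_n(W)-N^{\mathrm{tr}}_n(W,Z)\bigr)\leq\bigl(\text{weight of }\{E:w_E(\gamma_n^*\omega)\geq\tfrac12\}\bigr)+O(d^{-n}).
\end{equation}

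Let $\mathfrak r_n\subseteq\cO_V$ be the ideal of $p\times p$ minors of $d\gamma_n$. For fixed $m$, the chain rule gives
\[
w_E(\gamma_n^*\omega)=v_0(\omega)+w_E(\mathfrak r_n)\leq v_0(\omega)+d^{-m}v_m(J_m)+w_E(\mathfrak r_{n-m}).
\]
The ideal $\mathfrak r_{n-m}$ contains the ideal of a divisor in $|K_V+ad^{n-m}H|$. As in Lemma \ref{lem:bezout}, the divisors with $w_E(\mathfrak r_{n-m})\geq1/4$ therefore have total weight $O(d^{-m})$. By \eqref{eq:omega}, the closed set $\{v_0(\omega)+d^{-m}v_m(J_m)\geq1/4\}$ has $\mu$-measure at most $\mu(\Omega^{\mathrm{ram}})$. By \eqref{eq:port}, the mean of the left side of \eqref{eq:bad} is at most $\mu(\Omega^{\mathrm{ram}})+O(d^{-m})$. Let $m\to\infty$, and use \eqref{eq:ram} and Lemma \ref{lem:mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bezout}]
We take the resolution of $V$ to be an isomorphism outside $B$, and replace $B$ by its preimage. At a point $x$ counted by $N_n(B,Z)$, the intersection multiplicity is the Hilbert--Samuel multiplicity of $\gamma_n^*I_W$. This equals the sum of $a_E(P_n^{p-1}\cdot E)$ over the divisors centered at $x$. Hence $N_n(B,Z)\leq \mathsf s_n(W)$. Since $\mathsf s_n(W)\approx I_n(W)$, it is enough to prove that
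\[
\Mean\bigl(d^{-pn}(I_n(W)-N_n(B,Z))\bigr)\leq0.
\]

Given $\epsilon>0$, choose $m$ as in Lemma \ref{lem:backward}, and write $\vphi^{m*}[W]=\sum e_i[W_i]$. Let $Z_i\subsetneq W_i$ be the union of the singular locus of $W_i$, its intersection with $\vphi^{-m}(Z)$, and its intersections with the other $W_j$. A point counted by $N^{\mathrm{tr}}_{n-m}(W_i,Z_i)$ contributes $e_i$ to $N_n(B,Z)$. Thus
\[
I_n(W)-N_n(B,Z)\leq\sum_ie_i\bigl(I_{n-m}(W_i)-N^{\mathrm{tr}}_{n-m}(W_i,Z_i)\bigr).
\]
We apply Proposition \ref{prop:count} to the components $W_i\not\subseteq X_0$, and the definition of $C_0$ to the others. After division by $d^{pn}$, the mean of the right side is at most
\[
C_0\,d^{-pm}\Bigl(\sum_{W_i\subseteq X_0}e_i\deg W_i+\sum_{W_i\not\subseteq X_0}e_i\,\delta(W_i)\deg W_i\Bigr)\leq C_0\,\epsilon\deg W,
\]
by \eqref{eq:prob} and the choice of $m$. As $\epsilon$ is arbitrary, $N_n(B,Z)\approx I_n(W)$. This holds for every invariant mean, which proves the first assertion.

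If $W$ is not contained in the critical values of any iterate, then every $e_i$ equals $1$. All the points used in the lower bound are then transverse, which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:general} and Theorem \ref{thm:density}]
If $p=k$, there is nothing to prove. If $p=0$, then $W=X$ and the statement follows from Fact \ref{fact:wdml}. So let $0<p<k$, and suppose that the union of the intersections is contained in a closed set $Z\subsetneq W$.

Let $W'$ be the intersection of $W$ with $q$ general members of $|L|$. It has codimension $p$, it is irreducible by Bertini's theorem, and it is not contained in $Z$. It is admissible because there are only finitely many exceptional subvarieties. By Theorem \ref{thm:bezout} and the numerical hypothesis, $\vphi^n(V)$ meets $W'\smallsetminus Z$ for almost all $n$. This includes some $n\in S$, which is a contradiction.

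On $\bP^k$ the intersection number in Corollary \ref{cor:general} is $d^{pn}\deg V\deg W$, so the numerical hypothesis holds automatically.
\end{proof}

\begin{thebibliography}{Mat25}

\bibitem[BU26]{BU} G. Baldi and D. Urbanik, \emph{Intersections and the B\'ezout range: abelian varieties}, arXiv:2604.02186.

\bibitem[BGT15]{BGT} J. P. Bell, D. Ghioca and T. J. Tucker, \emph{The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. \textbf{53} (2015), 313--328.

\bibitem[Bot70]{Bott} R. Bott, \emph{On a topological obstruction to integrability}, Proc. Sympos. Pure Math. \textbf{16} (1970), 127--131.

\bibitem[BJ22]{BJ} S. Boucksom and M. Jonsson, \emph{Global pluripotential theory over a trivially valued field}, Ann. Fac. Sci. Toulouse Math. \textbf{31} (2022), 647--836.

\bibitem[Del74]{Del} P. Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

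\bibitem[DS08]{DS08} T.-C. Dinh and N. Sibony, \emph{Equidistribution towards the Green current for holomorphic maps}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 307--336.

\bibitem[DS10]{DS10} T.-C. Dinh and N. Sibony, \emph{Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings}, Lecture Notes in Math. \textbf{1998} (2010), 165--294.

\bibitem[Dru21]{Dru} S. Druel, \emph{Codimension $1$ foliations with numerically trivial canonical class on singular spaces}, Duke Math. J. \textbf{170} (2021), 95--203.

\bibitem[ES25]{ES} S. Eterovi\'c and T. Scanlon, \emph{Likely intersections}, Forum Math. Sigma \textbf{13} (2025), e199.

\bibitem[Exp26]{Eq} \emph{Exponential equidistribution of inverse images of algebraic cycles in projective space}, preprint, arXiv:2612.26471.

\bibitem[Gig14a]{GigA} W. Gignac, \emph{On the growth of local intersection multiplicities in holomorphic dynamics: a conjecture of Arnold}, Math. Res. Lett. \textbf{21} (2014), 713--731.

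\bibitem[Gig14b]{GigE} W. Gignac, \emph{Equidistribution of preimages in nonarchimedean dynamics}, Ann. Inst. Fourier \textbf{64} (2014).

\bibitem[Gig14c]{GigN} W. Gignac, \emph{Measures and dynamics on Noetherian spaces}, J. Geom. Anal. \textbf{24} (2014), 1770--1793.

\bibitem[HX26]{HX} K. Huang and J. Xie, \emph{Integral points on the orbits for endomorphisms of projective spaces}, arXiv:2612.23912.

\bibitem[KT23]{KT} T. Kawakami and B. Totaro, \emph{Endomorphisms of varieties and Bott vanishing}, arXiv:2302.11921.

\bibitem[Mat23]{Mat23} Y. Matsuzawa, \emph{Growth of local height functions along orbits of self-morphisms on projective varieties}, Int. Math. Res. Not. (2023), no. 4, 3533--3575.

\bibitem[Mat24]{Mat24} Y. Matsuzawa, \emph{Existence of arithmetic degrees for generic orbits and dynamical Lang--Siegel problem}, arXiv:2407.03097.

\bibitem[Mat25]{Mat25} Y. Matsuzawa, \emph{Growth of generalized greatest common divisors along orbits of self-rational maps on projective varieties}, arXiv:2507.05027.

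\bibitem[MZ20]{MZ} S. Meng and D.-Q. Zhang, \emph{Semi-group structure of all endomorphisms of a projective variety admitting a polarized endomorphism}, Math. Res. Lett. \textbf{27} (2020), 523--549.

\bibitem[RG71]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[RS97]{RS} A. Russakovskii and B. Shiffman, \emph{Value distribution for sequences of rational mappings and complex dynamics}, Indiana Univ. Math. J. \textbf{46} (1997), 897--932.

\bibitem[SY26]{SY} S. Saleh and J. W. Yap, \emph{Degree growth of iterates of curves and likely intersections}, arXiv:2609.20580.

\bibitem[Sil93]{Sil} J. H. Silverman, \emph{Integer points, Diophantine approximation, and iteration of rational maps}, Duke Math. J. \textbf{71} (1993), 793--829.

\end{thebibliography}

\end{document}
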